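\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\de}{:=}
\renewcommand{\a}{\alpha}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\K}{\mathsf K}
\newcommand{\Rg}{\mathsf{Rg}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\Box$\bigskip}

\begin{document}

\title{Which first order languages have a Hilbert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the completeness theorem. A first order language with finitely many relation symbols has a sound and complete Hilbert calculus if and only if it has at most two variables, or it is monadic, or each of its symbols leaves infinitely many variables unused. The rules of a calculus are only required to preserve validity, and they may mention the relation symbols. In particular, the $n$-variable logic of one binary relation has no such calculus when $n\ge3$. On the algebraic side, no finite schema of quasi-equations yields exactly the equations of representable cylindric algebras of dimension at least three. So the inductive rule, by which Andr\'eka and N\'emeti answered Problem 4.1 of the Henkin--Monk--Tarski monograph, cannot be replaced by schematic rules. We also show that in infinite dimensions these algebras have no canonical axiomatization.
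\end{abstract}

\section{Introduction}

The completeness theorem says that a few schematic axioms and rules generate the valid formulas of first order logic. Its proofs draw on a supply of unused variables or constants. Algebraic logic shows what happens when this supply is cut off, either because there are only finitely many variables or because the relations have infinite rank and occupy them all. With $\a$ variables, the usual calculus then describes the class $\CA_\a$ of cylindric algebras, while validity describes the smaller class $\RCA_\a$ of representable ones. Monk \cite{Monk69} proved that for $\a\ge3$ no finite schema of equations axiomatizes $\RCA_\a$.

Problem 4.1 of \cite{HMT} asks for a simple basis for the equations of $\RCA_\a$, and the related Problem 4.16 concerns proof systems. Complete systems were found by Simon \cite{Simon}, Venema \cite{Venema} and Mikul\'as \cite{Mik}. For infinite $\a$, Andr\'eka and N\'emeti \cite{AN} found a very simple one. It adds to the cylindric axioms the \emph{inductive rule}: from $e(c_ix_1,\dots,c_ix_k)$ infer $e(x_1,\dots,x_k)$, if the index $i$ does not occur in $e$. None of these systems is purely schematic. Each has a rule that looks inside the expression it is applied to and demands that some index or symbol be absent. This paper determines when one can do without such a rule.

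Monk's theorem is often quoted as excluding Hilbert calculi, see, e.g., the introduction of \cite{ANweak}. It does so for calculi whose rules stay correct in each single model when the formula variables are read as arbitrary relations. There are two ways in which a calculus might lack this property and still prove exactly the valid formulas. First, its rules may be merely \emph{admissible}, that is, lead from valid formulas to valid formulas. Whether this helps is the question of weak completeness discussed in \cite{ANS}. In algebraic form it asks whether a finitely axiomatizable quasi-variety generates $\RCA_n$, and we know of no answer in the literature. Second, in a given language the formula variables range over definable relations only, and these obey more laws than arbitrary ones. For example, if there are finitely many variables and $R$ is the only symbol, then every instance of ``if $R$ is empty, then the property $X$ holds of all points or of none'' is valid. The known refinements of Monk's theorem concern equational bases \cite{And,ANT} or the standard calculus with added variables \cite{HHM}.

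We allow both possibilities and obtain a complete classification (Theorem~\ref{main}). Apart from the two-variable and the monadic languages, \emph{a language with finitely many relation symbols has a Hilbert calculus exactly when each symbol leaves infinitely many variables unused}. The introduction of \cite{AN} stresses that spare variables are what makes the usual calculus complete. We show that without them no calculus is.

The proof has three parts. The first turns admissible rules into axioms. It is short, and it adapts the substitution known from unification in discriminator varieties \cite{Burris,DS}. The other two parts are new constructions. For $n$ variables, we build models of one binary relation that contain a tiling of the plane and yet have only finitely many definable relations. A calculus would then decide the tiling problem, by an argument that goes back to Harrop \cite{Harrop}. Placing a tiling in the neighbourhood of a point is an idea of Hirsch and Hodkinson \cite{HH}, and using up variables on parameters is an idea of Hodkinson \cite{Hod}; see also Grohe \cite{Grohe}. For infinitely many variables, we hide a linear order in a relation so that quantifying other variables erases it. This develops the sensitive cuts of \cite{AN}.

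We do not exhibit a basis for $\RCA_\a$, but we prove two restrictions on the answers that Problem 4.1 can have. Quasi-equations are no better than equations, and in infinite dimensions no basis consists of canonical sentences. The latter was known for relation algebras \cite{HV} and for finite dimensions \cite{BH}.

The paper is arranged as follows. The next subsection fixes the definitions. Section~\ref{neg-sec} states the classification and proves its negative half. Section~\ref{base-sec} treats bases for $\RCA_\a$. Section~\ref{pos-sec} derives the positive half from classical representation theorems.

\subsection{Background}

We follow the notation of \cite{HMT}. If $s$ is a sequence, then $\Rg(s)$ is its range and $s(i/u)$ is the result of changing its $i$th entry to $u$. For finite $\Gamma\subseteq\a$, the \emph{$\Gamma$-slice} through $s\in{}^\a U$ is the set of sequences that agree with $s$ outside $\Gamma$. We identify it with ${}^\Gamma U$. We write $\exists_\Gamma$, $\forall_\Gamma$ and $c_{(\Gamma)}$ for quantification and cylindrification over all indices in $\Gamma$.

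A \emph{language} has variables $v_i$ for $i<\a$, where $\a$ is an ordinal, and relation symbols $R$ of ordinal ranks $\rho_R\le\a$. \emph{Formulas} are built by $\lor,\neg,\exists v_i$ from the equalities $v_i=v_j$ and the atomic formulas $R(v_0,v_1,\dots)$, which we write simply as $R$. These are the restricted formulas of \cite[sec.~4.3]{HMT}; for ordinary ones see Remark~\ref{ord-rem}. For $i\ne j$, the formula $\exists v_i(v_i=v_j\land\varphi)$ has the effect of substituting $v_j$ for $v_i$. Hence, with at least three variables, a binary relation can be applied to any two of them. In a model $\Mm$ with universe $U$, a formula $\varphi$ defines a set $\varphi^{\Mm}\subseteq{}^\a U$. These sets form the \emph{concept algebra} of $\Mm$. A formula is \emph{valid} if it defines ${}^\a U$ in every model.

A \emph{scheme} is built like a formula, but it may also contain formula variables $X_1,X_2,\dots$. Its \emph{instances} arise by replacing these with formulas. The set $\ind(\Theta)$ consists of the indices that occur in the quantifiers and equalities of the scheme $\Theta$. An induction on $\Theta$ shows the following.
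\begin{description}
\item{(S)} If $\ind(\Theta)\subseteq\Gamma$, then the truth values of an instance $\Theta(\bar\varphi)$ on a $\Gamma$-slice are obtained by evaluating $\Theta$ in the set algebra on that slice, at the restrictions of the relation symbols and of $\bar\varphi$.
\end{description}

A \emph{rule} $\Phi_1,\dots,\Phi_k/\Psi$ consists of schemes. Axioms are the rules with $k=0$. For finite $\a$, a \emph{Hilbert calculus} is a finite set of rules. For infinite $\a$, it is any set of rules with a finite bound on the number of indices in a rule. This covers every finite list of rules in which the indices are treated as parameters. A calculus is \emph{adequate} if the formulas derivable by instances of its rules are exactly the valid ones.

\section{Languages without a Hilbert calculus}\label{neg-sec}

\begin{thm}\label{main}
A language with $\a$ variables and finitely many relation symbols has an adequate Hilbert calculus iff one of the following holds.
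\begin{description}
\item{\rm(a)} $\a\le2$.
\item{\rm(b)} Every relation symbol has rank at most $1$.
\item{\rm(c)} The set $\a-\rho_R$ is infinite for every relation symbol $R$.
\end{description}
The ``only if'' part holds for any number of relation symbols.
\end{thm}

This section proves the ``only if'' part. Assume that (a)--(c) all fail. Then $\a\ge3$, and there is a symbol $R$ of rank $\rho\ge2$ such that $\a-\rho$ is finite. In all the models and algebras below, the other symbols denote the empty relation. Suppose also that an adequate calculus is given.

The plan is to evaluate formulas in an algebra that obeys the calculus and refutes a valid formula. Subsection~\ref{core-ss} says what obeying the calculus requires. Subsections~\ref{board-ss}--\ref{fin-ss} deal with finite $\a$, and subsections~\ref{hid-ss}--\ref{inf-ss} with infinite $\a$.

\subsection{Turning rules into axioms}\label{core-ss}

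Call a rule \emph{active} if it has an instance all of whose premises are valid. The \emph{core} of the calculus consists of the schemes
\[ \forall_\Gamma(\Phi_1\land\dots\land\Phi_k)\to\Psi, \]
where $\Phi_1,\dots,\Phi_k/\Psi$ is an active rule and $\Gamma$ is the set of its indices. For $k=0$ this scheme is just $\Psi$.

\begin{lem}\label{core-lem}
{\rm(i)} All instances of the core schemes are valid.

{\rm(ii)} Let formulas be evaluated in a Boolean algebra with constants $d_{ij}$ and operations $c_i$ satisfying $c_i0=0$. If all instances of the core schemes have value $1$, then all valid formulas have value $1$.
\end{lem}

\Proof (i) By adequacy, each rule leads from valid premises to a valid conclusion. Let $\Phi$ be the conjunction of the premises of an active rule, and choose formulas $\bar\gamma$ with $\Phi(\bar\gamma)$ valid. Given any formulas $\bar\varphi$, put
\[ \chi\de\forall_\Gamma\Phi(\bar\varphi),\qquad \psi_j\de(\chi\land\varphi_j)\lor(\neg\chi\land\gamma_j). \]
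The truth value of $\chi$ is constant on each $\Gamma$-slice of each model. On a slice where it is true, $\bar\psi$ agrees with $\bar\varphi$. On the other slices, $\bar\psi$ agrees with $\bar\gamma$. In both cases $\Phi(\bar\psi)$ holds on the slice, by (S). Thus $\Phi(\bar\psi)$ is valid, and hence so is $\Psi(\bar\psi)$. By (S) again, $\Psi(\bar\varphi)$ holds wherever $\chi$ does.

(ii) A valid formula has a derivation. All formulas in this derivation are valid, so only active rules are used in it. If the premises of a step have value $1$, then the corresponding core scheme gives its conclusion the value $1$. \QED

\subsection{Boards and tilings}\label{board-ss}

Until the end of subsection~\ref{fin-ss}, let $\a=n\ge3$ be finite.

A \emph{tile set} is a finite set $T$ with two relations $T_0,T_1\subseteq T\times T$. A \emph{tiling} is a map $\tau:\mathbb Z^2\to T$ such that $(\tau(a,b),\tau(a+1,b))\in T_0$ and $(\tau(a,b),\tau(a,b+1))\in T_1$ for all $a,b$. Berger \cite{Berger} proved that it is undecidable whether a tile set has a tiling. By compactness, a tiling exists if all finite squares can be tiled. Therefore the tile sets with no tiling are recursively enumerable, and those with a tiling are not.

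Add to $T$ a new tile $*$, the \emph{blank}, and add the pair $(*,*)$ to $T_0$ and to $T_1$. We keep the letter $T$ for the set of old tiles. A \emph{board} is a set divided into three sorts $B,P_0,P_1$, together with
\begin{itemize}
\item a symmetric irreflexive \emph{adjacency} relation, each edge of which has an end in $B$,
\item an asymmetric set of \emph{arrows}, each inside $P_0$ or inside $P_1$,
\item a partial function $\lambda:P_0\times P_1\to T\cup\{*\}$, whose values are called \emph{labels}.
\end{itemize}
Let $P\de P_0\cup P_1$. A \emph{base} is a set of $n-2$ pairwise adjacent points of $B$. For a base $\beta$, let $N(\beta)$ be the set of points of $P$ that are adjacent to all of $\beta$. Consider the following conditions.
\begin{description}
\item{(B1)} If $x\to x'$ is an arrow in $P_0$ and $\lambda(x,y),\lambda(x',y)$ are defined, then $(\lambda(x,y),\lambda(x',y))\in T_0$. Likewise for arrows in $P_1$, with $T_1$.
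\item{(B2)} For each base $\beta$, all pairs of opposite sorts in $N(\beta)$ are labelled.
\item{(B3)} For each base $\beta$, each point of $N(\beta)$ has an arrow to a point of $N(\beta)$.
\item{(B4)} For some base $\beta$, some pair in $N(\beta)$ has a label from $T$.
\end{description}
Each of them can be written with $n$ variables. If a board satisfies them all, then $T$ has a tiling. Indeed, by (B4) and (B3) some $N(\beta)$ contains paths $x_0\to x_1\to\cdots$ and $y_0\to y_1\to\cdots$ with $\lambda(x_0,y_0)\in T$. The labels $\lambda(x_a,y_b)$ are defined and they match. Since the blank matches only itself, they tile a quadrant with tiles from $T$.

For the converse, fix a tiling $\tau$. Call $N\subseteq P$ \emph{flat} if there are a partition of $N$ into \emph{lines}, each inside $P_0$ or $P_1$, and a \emph{height} function $h:N\to\mathbb Z$ with two properties.
\begin{itemize}
\item Each arrow inside $N$ stays within a line and raises the height by one.
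\item For any lines $C\subseteq P_0$ and $C'\subseteq P_1$, either all of $C\times C'$ is labelled blank, or there are $a,b$ such that $\lambda(x,y)=\tau(h(x)+a,h(y)+b)$ on all of $C\times C'$.
\end{itemize}
Condition (B1) holds within any flat set. A board is \emph{good} if it is finite, it satisfies (B1), and $N(\beta)$ is flat for each base $\beta$.

A \emph{link} from $p$ to $q$ is one of the following: an arrow from $p$ to $q$, an arrow from $q$ to $p$, or a label $t\in T$ on the pair. A blank label is not a link. So there are $|T|+2$ kinds of links. For $p\in P-N(\beta)$, the \emph{trace} $\tr(\beta,p)$ is the set of kinds of links from $p$ to points of $N(\beta)$.

A bijection $f$ from a subset $A$ of one board to a subset of another is \emph{faithful} if it is an isomorphism of the induced boards, and $\tr(f[\beta],f(p))=\tr(\beta,p)$ for all bases $\beta\subseteq A$ and all $p\in(A\cap P)-N(\beta)$. The traces here are computed in the whole boards.

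\subsection{Gluing boards}

\begin{lem}\label{glue-lem}
Let $G,H$ be good boards with $G\cap H=A$, where $|A|<n$ and the identity on $A$ is faithful. Let $z\in H-A$. Then $G$ is an induced sub-board of a good board $G^+$ in which the traces of $G$ are unchanged, and the identity on $A$ extends to a faithful map from $A\cup\{z\}\subseteq H$ into $G^+$.
\end{lem}

\Proof A base has $n-2$ points. So if $A$ contains a base $\beta$ and a point $p\in P$, then $A=\beta\cup\{p\}$ and $\beta$ is the only base in $A$. In this situation we call $A$ \emph{inner} if $p\in N(\beta)$ and \emph{outer} otherwise. The letters $\beta,p$ keep this meaning throughout the proof, and $\gamma$ denotes an arbitrary base.

Suppose that $A$ is outer, $z\in N_H(\beta)$, and $p$ has a link to $z$. Since the two traces $\tr(\beta,p)$ agree, $p$ has a link of the same kind to a point of $N_G(\beta)$. We map $z$ to that point and take $G^+=G$. From now on we assume that this case does not occur.

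\smallskip\noindent\emph{Step 1: simplifying $H$.} Let $A^+\de A\cup\{z\}$. For each base $\gamma\subseteq A^+$ take a set $Y_\gamma$ of new copies of the points of $N_H(\gamma)-A^+$, these sets being pairwise disjoint. The board $H'$ consists of $A^+$, with its structure from $H$, and of the sets $Y_\gamma$. A point of $Y_\gamma$ is adjacent exactly to the points of $\gamma$. Arrows and labels inside $A^+\cup Y_\gamma$ are copied from $H$, and there are none between different sets $Y_\gamma$. If $A$ is outer, we then erase all arrows and labels between $p$ and $Y_\beta$.

Each $N_{H'}(\gamma)$ is a copy of $N_H(\gamma)$. Three points to which (B1) applies lie in $A^+$ or in a single $A^+\cup Y_\gamma$. Hence $H'$ is good. The traces within $A^+$ are those of $H$, with one exception:
\begin{equation}\label{empty-eq}
\text{if $A$ is outer, then }\tr_{H'}(\beta,p)=\emptyset .
\end{equation}

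\smallskip\noindent\emph{Step 2: the union.} Let $G^+\de G\cup H'$, with no edges or arrows between $G-A$ and $H'-A$. We call $G$ and $H'$ the two \emph{sides}. For each base $\gamma\subseteq A$ we give a \emph{new label} to each pair of opposite sorts with one point in $N_G(\gamma)-A$ and the other in $N_{H'}(\gamma)-A$.

If $A$ is not inner, all new labels are blank. Then $N_G(\gamma)$ and $N_{H'}(\gamma)$ are disjoint and their union is flat.

If $A$ is inner, choose lines and heights on $N_G(\beta)$ and on $N_{H'}(\beta)$, shifted so that the two heights of $p$ agree. Unite the two lines through $p$ into one line $C$. A line $C'$ of the opposite sort lies on one side. That side prescribes the blank or a translate of $\tau$ for $C'$ and its own part of $C$, and we use the same prescription for $C'$ and all of $C$. The remaining new labels are blank. Again the union is flat.

\smallskip\noindent\emph{Step 3: $G^+$ is good.} Every base lies on one side. If it is not contained in $A$, then its set of common neighbours is as before. So all the sets $N(\gamma)$ are flat.

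For (B1), let $u,u'$ be joined by an arrow in either direction, and let the pairs $\{u,w\}$ and $\{u',w\}$ be labelled. If neither label is new, then the three points lie on one side. So suppose that the label of $\{u',w\}$ is new. Then $u$ is on the side of $u'$, and either $u\in A$ or the label of $\{u,w\}$ is new as well.

If $A$ is inner, it follows that all three points lie in the flat set $N(\beta)$. If $A$ is not inner and $u\notin A$, then both labels are blank. In the remaining case $A$ is outer, $u=p$, and $u',w\in N(\beta)$. By \eqref{empty-eq} the point $u'$ is not in $H'$. So $w\in H'$, and \eqref{empty-eq} shows that the label of $\{p,w\}$ is blank. The new label is blank too.

\smallskip\noindent\emph{Step 4: traces.} Let a base $\gamma$ and a point $q\in P-N(\gamma)$ lie on one side. Their trace can grow only through a link from $q$ to a point $w\in N(\gamma)-A$ of the other side. Such a point exists only if $\gamma\subseteq A$. If $q\notin A$, the link would be a new label from $T$. This happens only when $A$ is inner and $q\in N(\beta)=N(\gamma)$, which is excluded. If $q\in A$, then $A$ is outer, and by \eqref{empty-eq} the trace in $G^+$ is $\tr_G(\beta,p)=\tr_H(\beta,p)$. Thus the traces of $G$ are unchanged, and the traces within $A^+$ are those of $H$. \QED

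\subsection{Finitely many variables}\label{fin-ss}

\begin{lem}\label{tile-lem}
From a tile set $T$ one can compute a sentence $\theta_T$ in the symbol $R$ with the following properties. If $\theta_T$ has a model, then $T$ has a tiling. If $T$ has a tiling, then $\theta_T$ has a model whose concept algebra is finite.
\end{lem}

\Proof Suppose first that a tiling $\tau$ is given. Start from the good board that consists of a base and two common neighbours labelled $\tau(0,0)$. Apply Lemma~\ref{glue-lem} repeatedly, treating each of the countably many gluing problems that arise. Traces never change, so the union $M$ of the resulting chain has this property:
\begin{description}
\item{(*)} If $H$ is good, $A\subseteq H$, $|A|<n$ and $z\in H$, then each faithful map from $A$ into $M$ extends to a faithful map on $A\cup\{z\}$.
\end{description}
The board $M$ inherits (B1), (B2) and (B4) from the chain. To get (B3), apply (*) to the good board that consists of a base and two common neighbours joined by an arrow.

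For $s,s'\in{}^nM$ write $s\sim s'$ if $s_i\mapsto s'_i$ is a well-defined faithful map. This equivalence relation has finitely many classes. Applying (*) with $H$ a large member of the chain, we get
\begin{equation}\label{bf-eq}
\text{if $s\sim s'$, $i<n$ and $u\in M$, then $s(i/u)\sim s'(i/u')$ for some $u'$.}
\end{equation}

Next we code $M$ by one binary relation $E$. List the relations of a board as binary relations $Q_1,\dots,Q_k$, taking one for each label and treating the sorts as subsets of the identity. On $M\times\{0,\dots,k\}$ let $E$ consist of the following pairs, where $1\le j\le k$:
\[ ((a,0),(a,0)),\qquad ((a,j-1),(a,j)),\qquad ((a,j),(b,0))\ \text{ for }(a,b)\in Q_j . \]
The layer $M\times\{0\}$ is defined by $E(v,v)$. Let $F(v,w)$ be $E(v,w)\land\neg E(w,w)$. On layer $0$, the relation $Q_j$ is defined by taking $j$ steps along $F$ and then one step along $E$. Three variables suffice to say this.

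Let $\theta_T$ say that the points with $E(v,v)$, under the relations so defined, form a board satisfying (B1)--(B4). Here $E(v_0,v_1)$ abbreviates $\exists v_2\dots\exists v_{n-1}R$. This sentence has $n$ variables, it depends on $T$ only, and any model of it yields a tiling.

Given $\tau$, interpret $R$ on $M\times\{0,\dots,k\}$ as $E$ applied to the first two arguments. This is a model of $\theta_T$. By \eqref{bf-eq} and induction on formulas, two sequences satisfy the same formulas if their entries lie in the same layers and their projections to $M$ are related by $\sim$. So the concept algebra is finite. \QED

We can now finish the case of finite $\a$. Let $\Bb$ be a finite $\CA_n$ with $0\ne1$, let $b\in B$, and evaluate $R$ as $b$. Say that $(\Bb,b)$ is a \emph{certificate} for $T$ if $\theta_T$ has value $1$, and every core scheme has value $1$ under every assignment of elements to its formula variables. The core is a fixed finite set, so being a certificate is decidable.

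If $T$ has a tiling, then the finite concept algebra of Lemma~\ref{tile-lem} is a certificate. This follows from Lemma~\ref{core-lem}(i), because each of its elements is defined by a formula. Conversely, if there is a certificate, then $\neg\theta_T$ is not valid, by Lemma~\ref{core-lem}(ii). So $\theta_T$ has a model and $T$ has a tiling. Hence the tile sets with a tiling are recursively enumerable, a contradiction.

Representability of finite cylindric algebras is undecidable by \cite{HH,Hod}. Lemma~\ref{tile-lem} shows that one binary generator is enough, in every dimension.

\begin{cor}
For $3\le n<\omega$, the finite members of $\RCA_n$ generated by one element $b$ with $b=c_2\dots c_{n-1}b$ do not form a recursively enumerable set.
\end{cor}

\Proof Take $R$ binary. Then $T$ has a tiling iff $\theta_T$ has value $1$ in some nontrivial algebra of this kind, with $R$ evaluated as such a generator. \QED

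\begin{rem}\label{ord-rem}{\rm
The proof applies equally to ordinary $n$-variable logic, in which $R$ may take the variables in any arrangement. A certificate then names one element for each of the finitely many atomic formulas in $R$. In this setting $\theta_T$ needs no equality, so the result holds for logic without equality as well.}
\end{rem}

\subsection{A model with hidden orders}\label{hid-ss}

Now let $\a$ be infinite, and let $r$ bound the number of indices in a rule. Put
\[ W\de\{0,1,2\}\cup(\a-\rho),\qquad w\de|W|,\qquad I\de\a-W,\qquad m\de w+r+1 . \]
Thus $W$ is finite and $I$ is an infinite subset of $\rho$.

The universe $U$ of our model is the disjoint union of \emph{sorts} $O$ and $V_i$ for $i\in I$. We fix $p\in{}^\a U$ such that $p_i\in V_i$ for $i\in I$, and $p$ takes a single value from $O$ on $W$. A \emph{tail} is a member of $\prod_{i\in I}V_i$ that differs from $p$ at finitely many places. Each tail $t$ carries a strict linear order $<_t$ on $O$, and we require the following for all finite $F\subseteq O$.
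\begin{description}
\item{(E1)} If $t^1,\dots,t^k$ are distinct tails and a cut of $\langle F,<_{t^l}\rangle$ is given for each $l$, then some point of $O-F$ lies in all these cuts.
\item{(E2)} If $j\in I$, the tails $t^1,\dots,t^k$ are distinct outside $j$, and $\prec_1,\dots,\prec_k$ are linear orders on $F$, then there are infinitely many $u\in V_j$ such that $<_{t^l(j/u)}$ agrees with $\prec_l$ on $F$ for each $l$.
\end{description}
To obtain such a system, start with one-element sorts. Any single demand can be met by adding new points, extending the old orders, and making arbitrary choices where nothing is prescribed. Meet all existing demands one after another, and repeat this $\omega$ times. Each tail of the union is present at some stage, so the union is as required.

The model $\Mm$ interprets $R$ by
\[ s\in R^{\Mm}\quad\text{iff}\quad t\de s{\upharpoonright}I\text{ is a tail,}\ \ s_0,s_1\in O\ \text{ and }\ s_0<_ts_1 . \]
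Let ${}^\a U^{(p)}$ be the set of sequences that differ from $p$ at finitely many places. A tail is \emph{available} in $s\in{}^\a U^{(p)}$ if its range is contained in $\Rg(s)$. Each set $\Rg(s)\cap V_i$ is finite, and almost all of them are $\{p_i\}$. So only finitely many tails are available. Moreover,
\begin{equation}\label{few-eq}
\text{if a tail is available in $s$, then }|\Rg(s)\cap O|\le w .
\end{equation}
Indeed, let $s$ agree with $p$ outside a finite set $\Delta\supseteq W$. Each of the $|\Delta|-w$ sorts $V_i$ with $i\in\Delta\cap I$ must be met by $s$ at a place in $\Delta$. This leaves at most $w$ places for points of $O$.

We are going to pretend that $O$ has only $m$ elements. Let
\[ V\de\{s\in{}^\a U^{(p)}: |\Rg(s)\cap O|\le m\}, \]
and let $\|\varphi\|\subseteq V$ be the value of $\varphi$ when everything is relativized to $V$. Thus $\|R\|=R^{\Mm}\cap V$, and $s\in\|\exists v_i\varphi\|$ iff $s\in V$ and $s(i/u)\in\|\varphi\|$ for some $u$.

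\begin{lem}\label{inv-lem}
Let $s\in V$ have more than $w$ values in $O$, and let $\pi$ be a permutation of $U$ that moves only points of $O$. Then $s\in\|\varphi\|$ iff $\pi\circ s\in\|\varphi\|$.
\end{lem}

\Proof For $s,s'\in{}^\a U^{(p)}$ write $s\approx s'$ if $s'=f\circ s$ for a sort-preserving bijection $f:\Rg(s)\to\Rg(s')$ such that
\[ a<_tb\quad\text{iff}\quad f(a)<_{f\circ t}f(b) \]
for all tails $t$ available in $s$ and all $a,b\in\Rg(s)\cap O$. The set $V$ and the atomic formulas respect $\approx$.

Let $s\approx s'$, $i<\a$ and $u\in U$. We find $u'$ with $s(i/u)\approx s'(i/u')$. Put $Z\de\{s_l:l\ne i\}$. If $u\in Z$, take $u'=f(u)$. If $u\in O-Z$, we must match the position of $u$ in finitely many orders, and (E1) allows this. If $u\in V_j-Z$, we must match the orders on $Z\cap O$ that belong to the finitely many available tails through $u$, and (E2) allows this.

By induction, each $\|\varphi\|$ respects $\approx$. For the sequence $s$ of the lemma no tail is available, by \eqref{few-eq}. Hence $s\approx\pi\circ s$. \QED

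\subsection{Infinitely many variables}\label{inf-ss}

The next lemma says that $r$ indices do not notice the relativization.

\begin{lem}\label{cube-lem}
Let $s\in V$ and $|\Gamma|\le r$. There is an infinite $U_0\subseteq U$ such that the set
\[ K\de\{z\in{}^\a U: z\text{ agrees with $s$ outside }\Gamma,\text{ and }z_i\in U_0\text{ for }i\in\Gamma\} \]
satisfies $s\in K\subseteq V$, and for all $z\in K$, $i\in\Gamma$ and formulas $\varphi$,
\[ z\in\|\exists v_i\varphi\|\quad\text{iff}\quad z(i/u)\in\|\varphi\|\text{ for some }u\in U_0 . \]
\end{lem}

\Proof If $s$ takes at most $w$ values from $O$ outside $\Gamma$, then the whole slice lies in $V$, and $U_0=U$ will do.

Otherwise choose an $m$-element set $O_0\subseteq O$ containing $\Rg(s)\cap O$, and let $U_0\de(U-O)\cup O_0$. Then $s\in K\subseteq V$. Suppose that $z(i/u)\in\|\varphi\|$ with $u\in O-O_0$. This sequence has at most $m$ values in $O$, so it omits some $u'\in O_0$. It also has more than $w$ values in $O$. Lemma~\ref{inv-lem}, applied to the transposition of $u$ and $u'$, gives $z(i/u')\in\|\varphi\|$. \QED

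So far the core schemes are known to hold for definable relations only. But a relation of infinite rank has room to store any further relations that we need.

\begin{lem}\label{store-lem}
Let all instances of a scheme $\Theta(X_1,\dots,X_k)$ be valid, let $\Gamma\supseteq\ind(\Theta)$ be finite, and let $|U_0|\ge2$. Let $b,x_1,\dots,x_k\subseteq{}^\Gamma U_0$, where membership in $b$ depends only on the places in $\Gamma\cap\rho$. Then $\Theta$ has value ${}^\Gamma U_0$ when $R$ is evaluated as $b$ and each $X_l$ as $x_l$.
\end{lem}

\Proof Choose a one-to-one map $g:\Gamma\to\rho-\Gamma$ and distinct indices $i_1,j_1,\dots,i_k,j_k$ in $\rho-(\Gamma\cup\Rg(g))$. Interpret $R$ on $U_0$ as follows. If $z_{i_l}\ne z_{j_l}$ for all $l$, then $R$ holds at $z$ iff $z{\upharpoonright}\Gamma\in b$. Otherwise take the least $l$ with $z_{i_l}=z_{j_l}$, and let $R$ hold at $z$ iff $z\circ g\in x_l$. This depends on $z{\upharpoonright}\rho$ only. Let
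\[ \varphi_l\de\exists v_{i_l}\exists_{\Rg(g)}\Bigl(v_{i_l}=v_{j_l}\land\bigwedge_{i\in\Gamma}v_{g(i)}=v_i\land R\Bigr). \]
Consider the $\Gamma$-slice through a sequence $z$ with $z_{i_l}\ne z_{j_l}$ for all $l$. On it, $R$ defines $b$ and $\varphi_l$ defines $x_l$. Since $\Theta(\bar\varphi)$ is valid, the claim follows from (S). \QED

Let $\Theta(\bar\varphi)$ be an instance of a core scheme, let $\Gamma\de\ind(\Theta)$, and let $s\in V$. Take $K$ from Lemma~\ref{cube-lem} and identify it with ${}^\Gamma U_0$. By that lemma, $\|\Theta(\bar\varphi)\|\cap K$ is the value of $\Theta$ at the sets $\|R\|\cap K$ and $\|\varphi_l\|\cap K$. This value is $K$, by Lemmas~\ref{core-lem}(i) and~\ref{store-lem}. Hence $s\in\|\Theta(\bar\varphi)\|$. Lemma~\ref{core-lem}(ii) now gives
\begin{equation}\label{all-eq}
\|\varphi\|=V\quad\text{for all valid }\varphi .
\end{equation}

We exhibit a valid formula for which \eqref{all-eq} fails. Regard $\exists v_2R$ as a binary relation between $v_0$ and $v_1$, the other variables being parameters. Let $\sigma$ say, with the indices $0,1,2$ only, that this relation is nonempty, irreflexive and transitive, and that its range is contained in its domain. Then the domain is infinite. Choose $J\subseteq I$ with $|J|=m+1$, and let $\delta\de\exists v_1\exists v_2\exists_JR$. The formula
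\begin{equation}\label{bad-eq}
\sigma\to\exists_J\Bigl(\bigwedge_{j,j'\in J,\ j\ne j'}v_j\ne v_{j'}\ \land\ \bigwedge_{j\in J}\exists v_0(v_0=v_j\land\delta)\Bigr)
\end{equation}
is valid, because $\delta$ holds of each point of the domain and does not depend on the variables in $J$.

The $\{0,1,2\}$-slice through $p$ lies in $V$, as $m\ge4$. On it, $\exists v_2R$ defines the order $<_{p\upharpoonright I}$, which has no largest element by (E1). So $p\in\|\sigma\|$. On the other hand, each member of $\|\delta\|$ has its $0$th entry in $O$. A witness for the conclusion of \eqref{bad-eq} would therefore be a member of $V$ with $m+1$ values in $O$, and there is none. Thus \eqref{bad-eq} fails at $p$, contradicting \eqref{all-eq}. This proves the ``only if'' part of Theorem~\ref{main}.

\section{Bases for the equational theory of $\RCA_\a$}\label{base-sec}

\subsection{Quasi-equations do not help}

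The algebraic form of Lemma~\ref{core-lem} applies to every variety of cylindric algebras.

\begin{thm}\label{quasi-thm}
Let $\K\subseteq\CA_\a$ be a variety, and let $Q$ be a set of quasi-equations whose equational consequences are exactly the equations of $\K$. Then $\K$ is axiomatized by the cylindric axioms together with at most one equation for each $q\in Q$, this equation using only the variables and indices of $q$.
\end{thm}

\Proof The quasi-variety defined by $Q$ has the same equations as $\K$, so it contains the $\K$-free algebra $\Ff$ on $\omega$ generators. Over Boolean algebras, each $q\in Q$ can be written as $\tau(\bar x)=0\to\sigma(\bar x)=0$. Let $\Gamma$ be the set of its indices.

Suppose that $\tau(\bar g)=0$ for some $\bar g$ in $\Ff$. For any $\bar x$ in $\Ff$ put $z\de c_{(\Gamma)}\tau(\bar x)$ and $y_j\de x_j\cdot-z+g_j\cdot z$. Since $z=c_{(\Gamma)}z$, every term $t$ with indices in $\Gamma$ satisfies $t(\bar y)=t(\bar x)\cdot-z+t(\bar g)\cdot z$. So $\tau(\bar y)=0$, hence $\sigma(\bar y)=0$, and hence $\sigma(\bar x)\le z$. Thus $\K$ satisfies the equation $\sigma\le c_{(\Gamma)}\tau$, and this equation implies $q$.

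Let $\Bb\in\CA_\a$ satisfy all the equations obtained in this way. Then $\Bb\times\Ff$ satisfies the corresponding members of $Q$. It satisfies the other members too, since their premises have no solution in $\Ff$. So $\Bb\times\Ff\in\K$, and therefore $\Bb\in\K$. \QED

\begin{cor}
Let $\a\ge3$. No finite schema of quasi-equations, and no set of quasi-equations in finitely many variables, has exactly the equations of $\RCA_\a$ as its equational consequences.
\end{cor}

\Proof The class $\RCA_\a$ is axiomatized neither by a finite schema of equations \cite{Monk69} nor by equations in finitely many variables \cite{And}. \QED

With $1;\tau;1$ in place of $c_{(\Gamma)}\tau$, the same proof and \cite{Monk64} show that no finitely axiomatizable quasi-variety generates the variety of representable relation algebras.

\subsection{There is no canonical basis}

A first order sentence is \emph{canonical} if it is preserved in passing from any Boolean algebra with operators of its signature to the canonical extension. All Sahlqvist equations are canonical, including the cylindric axioms.

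\begin{thm}\label{can-thm}
There is an equation $e$ with indices $0,1,2$ such that, for every $\a\ge3$, $e$ is valid in $\RCA_\a$ but does not follow from the canonical sentences valid in $\RCA_\a$. In particular, $\RCA_\a$ has no canonical axiomatization when $\a$ is infinite.
\end{thm}

We follow the method of \cite{HV,BH}. The new point is that $e$ does not depend on the dimension. As in subsection~\ref{hid-ss}, this comes from occupying all but three places with parameters.

We use the following theorem of Hodkinson and Venema \cite{HV}. For each $k$ there are finite graphs $G_0,G_1,\dots$ of chromatic number at least $k$, with surjective bounded morphisms $G_{j+1}\to G_j$, such that $G_j$ has no odd cycle of length at most $j$. Here a bounded morphism is a homomorphism that maps the neighbours of each vertex onto the neighbours of its image. The inverse limit $G_\infty$ of such a sequence is infinite and $2$-colourable.

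Fix a finite $n\ge3$ and disjoint infinite sorts $O,V_3,\dots,V_{n-1}$. A \emph{site} is a set consisting of two points of $O$ and one point of each $V_i$. A \emph{triangle} is defined in the same way with three points of $O$. The \emph{sites of} an $n$-sequence $s$ are those contained in $\Rg(s)$. There are three of them if $\Rg(s)$ is a triangle, and at most two otherwise. The \emph{pattern} of $s$ records the sorts of its entries and which entries are equal.

For a graph $G$, let $G^*$ consist of four copies of $G$, with all edges between different copies added. A \emph{labelling} of $s$ is a map $\ell$ from its sites to $G^*$ such that, if there are three sites, then two of the labels are adjacent. Let $\Aa(G)$ be the algebra of all sets of pairs $(s,\ell)$ that are invariant under sort-preserving permutations. So an element consists of one set of labellings for each of the finitely many patterns. The diagonal $d_{ij}$ is given by $s_i=s_j$. The operation $c_i$ allows $s_i$ and the labels to change, except that the label of $\{s_j:j\ne i\}$ is kept if this set is a site.

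\begin{lem}\label{chrom-lem}
Any finite set of equations valid in $\RCA_n$ holds in $\Aa(G)$ for all finite graphs $G$ of large enough chromatic number.
\end{lem}

\Proof By \L o\'s's theorem it is enough to represent a nonprincipal ultraproduct $\Aa$ of algebras $\Aa(G_k)$, where the chromatic numbers tend to infinity. Let $H$ be the ultraproduct of the graphs $G_k^*$. An element $x$ of $\Aa$ gives an internal set $x_s$ of labellings of $s$ into $H$, depending only on the pattern of $s$. None of the four copies in $H$ is a finite union of internal independent sets. So for each copy there is an ultrafilter of internal sets that contains this copy and no independent set. Call these ultrafilters $\mu_1,\dots,\mu_4$.

A \emph{network} is a set divided into sorts as above, with two assignments. Each site $\sigma$ has an ultrafilter $\nu(\sigma)$ of internal subsets of $H$. Each sequence $s$ has an ultrafilter $u(s)$ of internal sets of labellings, whose projection to each site $\sigma$ of $s$ is $\nu(\sigma)$. Given $\nu$, a suitable $u(s)$ exists iff a labelling can be selected from any choice of members of the $\nu(\sigma)$. This condition depends only on $\Rg(s)$, and it is automatic unless $\Rg(s)$ is a triangle.

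Put $h(x)\de\{s:x_s\in u(s)\}$. Then $h$ preserves the Boolean operations and the diagonals, and $C_ih(x)\subseteq h(c_ix)$. Suppose that $s\in h(c_ix)$, and let $\sigma\de\{s_j:j\ne i\}$. There is a pattern, agreeing with that of $s$ outside $i$, whose part of $x$ is nonempty and, if $\sigma$ is a site, projects onto a member of $\nu(\sigma)$. If in this pattern the $i$th entry repeats the $j$th, then $s(i/s_j)\in h(x)$ already.

Otherwise add a new point $a$ so that $s'\de s(i/a)$ has this pattern. Choose $u(s')$ containing $x_{s'}$ and projecting to $\nu(\sigma)$ if $\sigma$ is a site. Its other projections define $\nu$ on the new sites of $s'$. Some copy in $H$, say the $l$th, belongs to none of the projections of $u(s')$. Give $\mu_l$ to all the other new sites. A new triangle other than $\Rg(s')$ has at least two sites containing $a$, and at most one of these is a site of $s'$. So either two of its sites carry $\mu_l$, or one carries $\mu_l$ and another carries an ultrafilter on a different copy. In both cases adjacent labels can be selected. Hence $u$ extends, and we have a larger network with $s'\in h(x)$.

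Given $x\ne0$, start from a network on the range of one sequence that lies in $h(x)$, and iterate these extensions. In the limit, $h$ is a homomorphism into a cylindric set algebra with $h(x)\ne\emptyset$. \QED

\noindent{\bf Proof of Theorem~\ref{can-thm}.} Choose $N$ such that any $8$-colouring of the pairs of an $N$-element set has a monochromatic triangle. Then there are no binary relations $x_1,\dots,x_8,y_1,\dots,y_{N^2}$ with the following properties, where $D$ is the domain of $x\de x_1+\dots+x_8$.
\begin{itemize}
\item Any two distinct points of $D$ are related by $x$.
\item No $x_j$ contains pairs $(a,b)$, $(b,c)$ and $(a,c)$.
\item The $y_l$ are nonempty, pairwise disjoint subsets of $D\times D$.
\end{itemize}
The conjunction of these is a three-variable sentence, so it gives a term $t$ in the elements $c_2x_j,c_2y_l$ with indices $0,1,2$. Let $e$ be $t=0$.

Suppose that $e$ follows from canonical sentences valid in $\RCA_\a$. By compactness, finitely many of them suffice, and these follow from a finite set $\Sigma$ of equations valid in $\RCA_\a$. After renaming indices other than $0,1,2$, we may assume that all indices involved are below some finite $n$ with $3\le n\le\a$. Then $\Sigma$ is valid in $\RCA_n$. The operations with other indices play no role and may be interpreted trivially.

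Take graphs $G_j$ as in the theorem of Hodkinson and Venema, with chromatic numbers large enough for Lemma~\ref{chrom-lem}. Any labelling into $G_j^*$ lifts to $G_{j+1}^*$, even if the lift is prescribed at one site. So taking inverse images embeds $\Aa(G_j)$ into $\Aa(G_{j+1})$. The union of this chain satisfies $\Sigma$, and hence its canonical extension satisfies $e$. The ultrafilters of the union are the threads of atoms, with the relations taken coordinatewise. A thread of labellings is a labelling into $G_\infty^*$, since in a triangle one of the three pairs is adjacent at infinitely many levels, and so at all levels. Thus the canonical extension is $\Aa(G_\infty)$.

For $Y\subseteq G_\infty^*$, let $[Y]$ be the set of pairs $(s,\ell)$ such that $s_0,s_1$ are distinct points of $O$, $s_i\in V_i$ for $i\ge3$, and the site formed by these points has its label in $Y$. Then $c_2[Y]=[Y]$, and substitutions among $0,1,2$ move $[Y]$ to the corresponding site. Let the $x_j$ come from eight independent sets that cover $G_\infty^*$, and the $y_l$ from distinct vertices. The three properties hold at every pair with $s_i\in V_i$ for all $i\ge3$. So $e$ fails in $\Aa(G_\infty)$, a contradiction. \QED

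\section{The other side: languages with a Hilbert calculus}\label{pos-sec}

It remains to prove the ``if'' part of Theorem~\ref{main}, which is classical. Take the calculus that consists of
\begin{itemize}
\item finitely many axioms for propositional logic, modus ponens and generalization,
\item the schemes $\forall v_i(X_1\to X_2)\to(\exists v_iX_1\to\exists v_iX_2)$,
\item the cylindric axioms, written as equivalences,
\item the axioms $\exists v_iR\to R$ for $i\notin\rho_R$,
\item if $\a=2$, the two Henkin equations of \cite[3.2.65]{HMT}, written as schemes.
\end{itemize}
This is a sound Hilbert calculus. The formulas modulo provable equivalence form a $\CA_\a$ generated by the relation symbols. In case (a) this algebra has dimension at most one, or it has dimension two and satisfies the Henkin equations. In case (b) it is monadic-generated, and in case (c) it is dimension-complemented. Each of these conditions implies representability, see \cite[sec.~3.2]{HMT}.

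So if $\varphi$ is not derivable, there are a homomorphism $h$ into a cylindric set algebra and a sequence $s\notin h(\varphi)$. Define a model $\Mm$ by letting $R$ hold of $z{\upharpoonright}\rho_R$ when $z\in h(R)$ and $z$ agrees with $s$ outside $\rho_R$. By induction on $\psi$, the sets $\psi^{\Mm}$ and $h(\psi)$ agree on all sequences that differ from $s$ at finitely many places. Hence $\varphi$ is false in $\Mm$ at $s$, and the calculus is adequate. This completes the proof of Theorem~\ref{main}. \QED

\begin{rem}{\rm
For infinite $\a$ and symbols of rank $\a$, adding the inductive rule of \cite{AN} to this calculus makes it complete. So Theorem~\ref{main} cannot be extended to rules of that kind. For finite $\a$, the complete systems of \cite{Venema,Mik} use new relation symbols. We do not know whether, in a fixed finite vocabulary, side conditions of the form ``$v_i$ does not occur in $X$'' could take the place of new symbols.}
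\end{rem}

\end{document}
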